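\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\begin{document}

\title{\Large\textbf{Sharp model-free bounds for the maximum drawdown of a continuous martingale}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum drawdown of a path is its largest fall from a running maximum. We determine the smallest and the largest probability with which a continuous martingale with a prescribed terminal law can suffer a drawdown of a given size. These are the sharp price bounds, given call prices, for a digital option on the maximum drawdown. The terminal law is arbitrary, and absolute and relative drawdowns are treated together. The lower bound is obtained from a reflection equation with one parameter, and the upper bound from an obstacle problem with two. For each bound we construct a Skorokhod embedding that attains it. We give explicit lower bounds for normal and lognormal laws, and both bounds in closed form for the uniform law.
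\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with a finite first moment and mean zero. We denote by $\cM(\mu)$ the class of continuous martingales $X=\{X_t\}_{0\le t\le1}$, on any filtered probability space satisfying the usual conditions, such that $X_0=0$ and $X_1$ has law $\mu$. The running maximum of $X$ is
\[
\ol X_t:=\sup_{0\le s\le t}X_s.
\]
Fix an increasing homeomorphism $w$ of $\R$ with $w(y)<y$ for all $y$, and consider the drawdown events
\[
\cD:=\{X_t\le w(\ol X_t)\text{ for some }t\},\qquad
\cD^\circ:=\{X_t<w(\ol X_t)\text{ for some }t\}.
\]
For $w(y)=y-a$ these are the events that the maximum drawdown $\sup_t(\ol X_t-X_t)$ reaches $a$ and that it exceeds $a$. Other choices of $w$ describe percentage drawdowns and drawdowns of diffusions. Our problem is to find
\begin{equation}\label{eq:problem}
L(\mu):=\inf_{X\in\cM(\mu)}\pr(\cD^\circ),\qquad
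U(\mu):=\sup_{X\in\cM(\mu)}\pr(\cD).
\end{equation}

Problems of this type have a long history in martingale theory, and in finance, where $\mu$ is read off from call prices. For the running maximum, the sharp upper bound is due to Blackwell and Dubins \cite{BD} and is attained by the Az\'ema--Yor embedding \cite{AY}. The sharp lower bound is due to Perkins \cite{Perkins}. These results underlie the model-free hedging of lookback and barrier options \cite{Hobson,BHR}, and have been extended to general initial laws \cite{HP}, to several maturities \cite{HOST} and to two barriers \cite{CO1,CO2}. Less is known about the maximum drawdown, although contracts on it were proposed in \cite{Vecer}. Carr, Zhang and Hadjiliadis \cite{CZH} replicate the digital option on the maximum drawdown under symmetry assumptions on the model. Dubins, Gilat and Meilijson \cite{DGM} bound the expected maximum drawdown sharply in terms of the variance of $\mu$. Martingales that obey a drawdown constraint with probability one are studied in \cite{CEO}. The general theory of optimal embeddings \cite{BCH} supplies existence, duality and a monotonicity principle, but does not compute the values. To our knowledge, finding either quantity in \eqref{eq:problem} has remained an open problem.

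In this paper we solve both problems for every $\mu$ and $w$. Theorem \ref{thm:lower} gives $L(\mu)$ in terms of a one-dimensional reflection equation and one scalar root. The extremal martingale embeds the part of $\mu$ in an interval without breaching the drawdown level, and sends all the remaining paths to the two tails. Theorem \ref{thm:upper} gives $U(\mu)$ as the maximum, over two real parameters, of the value of a one-dimensional obstacle problem. Here the extremal martingale first leaves an interval, and then runs until a drawdown occurs or an independent random level is reached.

The proofs use Lehoczky's formula \cite{Lehoczky} for the height reached before a drawdown. For the lower bound we apply the expression in that formula to a boundary built from the reflection equation. This produces a convex function, and with it a pathwise inequality of the kind used in \cite{BHR,CO1,CO2}. For the upper bound we compare an arbitrary martingale with one that uses the same drawdown-free terminal mass as early as possible. Both constructions owe something to Rost's filling scheme \cite{Rost}, and stopping at a random level of the maximum appears in \cite{HP}.

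As applications, we obtain price bounds for digital drawdown options, an optimal subhedge, and optimal embeddings in recurrent diffusions. In the Bachelier and Black--Scholes examples the lower bound reduces to two equations in two unknowns. For the uniform law we evaluate both bounds in closed form.

Section 2 collects notation and known facts. Sections 3 and 4 treat the lower and the upper bound. Section 5 contains the applications and Section 6 the examples. Several auxiliary proofs are given in the Appendix.

\section{Preliminaries}

We write
\[
v:=w^{-1},\qquad h(x):=v(x)-x>0,\qquad J:=[w(0),\infty).
\]
Note that $h(x)\ge-x$ on $J$, with equality only at $x=w(0)$. For a finite measure $\nu$ on $\R$ with a finite first moment, put
\[
F_\nu(x):=\nu((x,\infty)),\quad
C_\nu(x):=\int(z-x)^+\nu(\diff z),\quad
P_\nu(x):=\int(x-z)^+\nu(\diff z).
\]
If $\nu$ is a centered probability measure, then $P_\nu(x)=C_\nu(x)+x$, and the convex order $\nu\cx\mu$ is equivalent to $P_\nu\le P_\mu$. We set $c_\mu(x):=P_\mu(x)-x^+$. This function is nonnegative and tends to zero at $\pm\infty$.

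Throughout, $B$ is a Brownian motion, started at $0$ unless stated otherwise, and $T_y$ is its hitting time of $y$. Stopping times may use independent randomization. We say that $\tau$ \emph{embeds} $\nu$ if $B_\tau$ has law $\nu$ and $\{B_{t\wedge\tau}\}$ is uniformly integrable. If $\tau$ embeds $\mu$, then $X_t=B_{\tau\wedge(t/(1-t))}$ belongs to $\cM(\mu)$.

For $X\in\cM(\mu)$ and a stopping time $\rho\le1$, optional stopping at the first passage above $y$ gives Doob's identity
\begin{equation}\label{eq:doob}
\ex\{X_\rho-y\,;\,\ol X_\rho>y\}=0,\qquad y\ge0.
\end{equation}

Next, define
\[
\Lambda(m):=\exp\bigg(-\int_0^m\frac{\diff y}{y-w(y)}\bigg),\qquad m\ge0.
\]
Since $y-w(y)\le y-w(0)$, this function decreases from $1$ to $\Lambda(\infty)=0$. The following formula goes back to Lehoczky \cite{Lehoczky}. Its short proof is recalled in the Appendix.

\begin{lem}\label{lem:leh}
Let $B$ start at $b\ge0$, and let $m\ge b$. The probability that $B$ reaches $m$ before the first time at which $B_t\le w(\ol B_t)$ is $\Lambda(m)/\Lambda(b)$.
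\end{lem}

We also use two standard embedding results. The first is from \cite{AY}; see \cite{Obloj} for both.

\begin{lem}\label{lem:embed}
\textup{(a)} Let $\nu$ be a centered probability measure. Let $\Psi(x)$ be the mean of $\nu$ conditioned on $[x,\infty)$, with $\Psi(x)=x$ if that set is $\nu$-null. Then $\inf\{t:\ol B_t\ge\Psi(B_t)\}$ embeds $\nu$.

\textup{(b)} If $\nu_1\cx\nu_2$ are probability measures with finite first moments and $B_0$ has law $\nu_1$, then some stopping time embeds $\nu_2$.
\end{lem}

We call a centered probability measure $\nu$ \emph{admissible} if
\begin{equation}\label{eq:adm}
C_\nu(x)\le h(x)F_\nu(x)\qquad\text{for all }x\in J.
\end{equation}
The next lemma is a form of the link between the Az\'ema--Yor embedding and drawdown constraints described in \cite{CEO}.

\begin{lem}\label{lem:adm}
An admissible law is embedded by a stopping time $\tau$ such that $B_t\ge w(\ol B_t)$ for all $t\le\tau$.
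\end{lem}

\begin{proof}
At $x=w(0)$, inequality \eqref{eq:adm} gives $C_\nu(x)\le-x$, that is, $P_\nu(x)=0$. Hence $\nu$ is carried by $J$. Let $\tau$ be the stopping time of Lemma \ref{lem:embed}(a). By uniform integrability $B_t\in J$ for $t\le\tau$. By \eqref{eq:adm} we have $\Psi\le v$ on $J$. Thus $\ol B_t<\Psi(B_t)\le v(B_t)$ for $t<\tau$, and the claim follows by continuity.
\end{proof}

\section{The smallest drawdown probability}

If $\mu$ is admissible, then $L(\mu)=0$ by Lemma \ref{lem:adm}. Otherwise we remove mass from the two tails of $\mu$ and put it back where it is needed to restore \eqref{eq:adm}. The mass that has to be moved turns out to be $L(\mu)$.

\subsection{A reflection equation}

For $u\in(0,1)$ let
\[
F_u:=(F_\mu-u)^+,\qquad r_u:=\inf\{x:F_\mu(x)\le u\}.
\]
Then $F_u$ is the tail of the measure $\mu_u$ obtained from $\mu$ by deleting its uppermost mass $u$. The measure $\mu_u$ is carried by $(-\infty,r_u]$, and $\mu-\mu_u$ is carried by $[r_u,\infty)$. On $J$ we consider the equation
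\begin{equation}\label{eq:reflect}
K_u(x)=\sup_{y\ge x}\bigg(\frac{\Gamma_u(y)}{h(y)}-F_u(y)\bigg),\qquad
\Gamma_u(x):=\int_x^\infty\big(F_u(z)+K_u(z)\big)\,\diff z.
\end{equation}
For $u=1$ we put $F_1=K_1=\Gamma_1=0$.

\begin{lem}\label{lem:reflect}
Equation \eqref{eq:reflect} has a unique bounded measurable solution $K_u$ that vanishes for $x\ge r_u$. It is continuous, nonnegative and nonincreasing, and
\begin{equation}\label{eq:compl}
\Gamma_u\le h\,(F_u+K_u)\quad\text{on }J,
\end{equation}
with equality on the support of the measure $-\diff K_u$. The function
\[
\Phi(u):=\min_{x\in J}\big(x+\Gamma_u(x)\big)
\]
is continuous on $(0,1]$. If $\mu$ is not admissible, then $\Phi$ has a zero in $(0,1)$.
\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{The bound and the extremal martingale}

\begin{thm}\label{thm:lower}
If $\mu$ is admissible, then $L(\mu)=0$. Otherwise, let $u\in(0,1)$ be any zero of $\Phi$, and let $l\in J$ be any point with $l+\Gamma_u(l)=0$. Then
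\[
L(\mu)=K_u(l).
\]
In both cases the infimum in \eqref{eq:problem} is attained.
\end{thm}

\begin{proof}
Only the second case needs a proof. Write $r=r_u$, $q=K_u(l)$ and $H=F_u+K_u$.

\emph{Step 1: an admissible law.} The point $l$ minimizes the convex function $x+\Gamma_u(x)$ on $J$, and the right derivative of this function is $1-H$. Hence $H(l)\le1$. If $l>w(0)$, then also $H(l-)\ge1$. If $l=w(0)$, then $\Gamma_u(l)=-l=h(l)$, and \eqref{eq:compl} gives $H(l)=1$. In either case $l\le r$, and, since $K_u$ is continuous,
\[
0\le1-H(l)\le\mu_u(\{l\}).
\]
Define
\[
\nu:=\mu_u|_{(l,\infty)}+(1-H(l))\,\delta_l,\qquad
k:=-\diff K_u|_{(l,\infty)},\qquad \pi:=\nu+k.
\]
Then $\nu\le\mu_u$, the measure $k$ has mass $q$ and no atoms, and $\pi$ is a probability measure on $[l,r]$. In particular $q\ge u>0$, and so $l<r$. On $[l,\infty)$ we have $F_\pi=H$ and $C_\pi=\Gamma_u$. The mean of $\pi$ is therefore $l+\Gamma_u(l)=0$. Inequality \eqref{eq:adm} holds for $\pi$ on $[l,\infty)$ by \eqref{eq:compl}. On $[w(0),l)$ it reads $-x\le h(x)$, which is true. Thus $\pi$ is admissible.

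\emph{Step 2: the martingale.} The measures $k$ and $\mu-\nu$ have the same mass $q$ and the same first moment. The former is carried by $[l,r]$, and the latter by the complement of $(l,r)$. Comparing a convex function with its chord over $[l,r]$, we obtain $k/q\cx(\mu-\nu)/q$.

Embed $\pi$ by the stopping time $\tau$ of Lemma \ref{lem:adm}. Given $B_\tau=x$, stop with probability $(\diff\nu/\diff\pi)(x)$. On the remaining event $B_\tau$ has conditional law $k/q$, and we continue by embedding $(\mu-\nu)/q$ with Lemma \ref{lem:embed}(b). The result embeds $\mu$, and $\cD^\circ$ can occur only if we continue. For this martingale $\pr(\cD^\circ)\le q$.

\emph{Step 3: a convex function.} Let $A\subset[l,r]$ be the support of $k$, with smallest point $x_1$ and largest point $x_2$. Put $m_i=v(x_i)$. Equality in \eqref{eq:compl} means that
\begin{equation}\label{eq:bary}
\int_{(x,\infty)}(z-v(x))\,\pi(\diff z)=0,\qquad x\in A.
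\end{equation}
If $x\in A$ and $x<x_2$, then $F_\pi(x)>0$, so \eqref{eq:bary} gives $v(x)\le r$. As $A$ has no isolated points, the same holds for $x_2$. Hence
\[
0\le m_1<m_2\le r,\qquad l\le x_1<m_1.
\]
For $m>m_1$ let $\xi(m):=\sup\big(A\cap(-\infty,w(m))\big)$. This function is nondecreasing and left-continuous, and $\xi\le w$. Define
\[
S(m):=\exp\bigg(\int_r^m\frac{\diff y}{y-\xi(y)}\bigg),\qquad m\ge m_1.
\]
Let $S_0$ be the affine function with $S_0(l)=1$ and $S_0(m_1)=S(m_1)$, and put $S=S_0$ on $(-\infty,m_1]$. Since $0<S(m_1)\le1$, the function $S_0$ is nonincreasing.

We write $S'$ for the left derivative, so that $S'(m)=S(m)/(m-\xi(m))>0$ for $m>m_1$. If $m_1<m<n$, then
\[
\frac{S(n)}{S(m)}\ge\exp\bigg(\int_m^n\frac{\diff y}{y-\xi(m)}\bigg)
=\frac{n-\xi(m)}{m-\xi(m)}\ge\frac{n-\xi(n)}{m-\xi(m)},
\]
with equalities if $\xi$ is constant on $[m,n]$. It follows that $S$ is convex on $\R$ and is affine on each component of the complement of $v(A)$. Its second derivative is thus a finite positive measure $\gamma$ carried by $v(A)\subset[0,r]$. Also $S(m)=(m-x_2)/(r-x_2)$ for $m\ge m_2$.

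The tangent to $S$ at $m$, evaluated at $x$, is
\begin{equation}\label{eq:Z}
Z(x,m):=S(m)+S'(m)(x-m)=S_0(x)+\int(x-y)\ind_{\{y<m\}}\,\gamma(\diff y).
\end{equation}
It is nonincreasing in $m$ on $[x,\infty)$. Put $f(x):=Z(x,v(x))$, so that
\[
f(x)=\begin{cases}
S_0(x),&x\le x_1,\\
S'(v(x))\,\big(x-\xi(v(x))\big),&x>x_1.
\end{cases}
\]
This function has the following properties.
\begin{enumerate}
\item[(i)] $f\ge0$, because $\xi\le w$ and $S_0$ is positive on $(-\infty,m_1]$.
\item[(ii)] $f\le1$ on $[l,r]$, because $f\le S$ and $S(l)=S(r)=1$.
\item[(iii)] $f\ge1$ outside $(l,r)$, because $f=S_0$ on $(-\infty,l]$ and $f(x)=(x-x_2)/(r-x_2)$ on $[r,\infty)$.
\item[(iv)] $f=0$ $k$-almost everywhere. Indeed, $\xi(v(x))=x$ at every point of $A$ that is not isolated from the left. There are only countably many exceptions, and $k$ has no atoms.
\end{enumerate}
By \eqref{eq:bary} and \eqref{eq:Z}, we have $\int f\,\diff\pi=S_0(0)=S(0)$. Together with (ii)--(iv), this gives
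\begin{equation}\label{eq:cost}
\int(1-f)^+\,\diff\mu=\int(1-f)\,\diff\nu=1-q-S(0).
\end{equation}

\emph{Step 4: optimality.} Let $X\in\cM(\mu)$ and $\rho:=\inf\{t:X_t<w(\ol X_t)\}\wedge1$. By continuity, $X_\rho\le\ol X_\rho\le v(X_\rho)$. Therefore $Z(X_\rho,\ol X_\rho)\ge f(X_\rho)\ge0$. Outside $\cD^\circ$ we have $\rho=1$. Hence, on every path,
\begin{equation}\label{eq:pathwise}
1-\ind_{\cD^\circ}\le Z(X_\rho,\ol X_\rho)+(1-f(X_1))^+.
\end{equation}
By \eqref{eq:doob}, \eqref{eq:Z} and Fubini's theorem, the first term on the right has expectation $S(0)$. It now follows from \eqref{eq:cost} that $\pr(\cD^\circ)\ge q$.
\end{proof}

\section{The largest drawdown probability}

We first introduce a family of stopping rules and show that one of them does at least as well as any given martingale. We then optimize within the family.

\subsection{A family of stopping rules}

Let $p\in(0,1]$ and $b\ge0$, with $b=0$ if $p=1$. Put $\alpha:=-pb/(1-p)$ if $p<1$, and $\alpha:=0$ if $p=1$. Let $\eta$ be a random variable with values in $[b,\infty]$, independent of $B$. The \emph{rule} $(p,b,\eta)$ is the stopping time $\tau$ defined in two stages.
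\begin{enumerate}
\item If $b>0$, run $B$ until it hits $\alpha$ or $b$, and stop if it hits $\alpha$. If $b=0$, stop at time zero with probability $1-p$.
\item In the remaining case, which has probability $p$, continue from $b$ until $B_t=\eta$ or $B_t\le w(\ol B_t)$.
\end{enumerate}
Let $E$ be the event that the second stage takes place and ends with $B_\tau=w(\ol B_\tau)$. The \emph{profile} of the rule is the function $G(y):=\pr(E,\ \ol B_\tau\ge y)$. By Lemma \ref{lem:leh},
\begin{equation}\label{eq:profile}
G(y)=\frac{p}{\Lambda(b)}\,\ex\big\{(\Lambda(y\vee b)-\Lambda(\eta))^+\big\},\qquad y\in\R.
\end{equation}
In particular $G$ is continuous, and $\pr(E)=G(b)$.

Let $\cG_{p,b}$ be the class of functions $y\mapsto g(\Lambda(y\vee b))$, where $g$ is convex on $[0,\Lambda(b)]$, $g(0)=0$, and all slopes of $g$ lie in $[0,p/\Lambda(b)]$. This is exactly the class of profiles. Indeed, \eqref{eq:profile} has this form, and a given $g$ is obtained by taking $\pr(\Lambda(\eta)\le s)=\Lambda(b)g'(s+)/p$ for $0\le s<\Lambda(b)$. Finally, define
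\begin{align*}
\chi_{p,b}(y)&:=\big(\min\{(1-p)y+pb,\ p(b-y)\}\big)^+,\\
\cT_{p,b}G(y)&:=\frac{1}{y-w(y)}\bigg(c_\mu(y)-\chi_{p,b}(y)+\int_{w(y)}^yG(v(x))\,\diff x\bigg).
\end{align*}

\begin{lem}\label{lem:rule}
Let $\tau$ be the rule $(p,b,\eta)$, let $G$ be its profile, and let $\pi$ be the law of $B_\tau$. Then $P_\pi\le P_\mu$ if and only if $G\le\cT_{p,b}G$ on $\R$. In that case $\chi_{p,b}\le c_\mu$, and some $X\in\cM(\mu)$ satisfies $\pr(\cD)\ge G(b)$.
\end{lem}

\begin{proof}
By Fubini's theorem,
\[
I(y):=\ex\{(y-w(\ol B_\tau))^+\,;\,E,\ \ol B_\tau\ge y\}
=\int_{w(y)}^y\big(G(y)-G(v(x))\big)\,\diff x.
\]
For $y<b$ we have directly $P_\pi(y)=(1-p)(y-\alpha)^++I(y)$. For $y\ge b$, the process $B$ stopped at $\tau\wedge T_y$ is bounded, and optional stopping gives
\begin{equation}\label{eq:os}
\ex\{y-B_\tau\,;\,\ol B_\tau<y\}=y.
\end{equation}
The event $\{\ol B_\tau\ge y\}$ contributes $I(y)$ to $P_\pi(y)$, so $P_\pi(y)=y+I(y)$. In both cases
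\begin{equation}\label{eq:potential}
P_\pi(y)-y^+=\chi_{p,b}(y)+I(y).
\end{equation}
This proves the equivalence. Since $I\ge0$, it also shows that $P_\pi\le P_\mu$ implies $\chi_{p,b}\le c_\mu$.

Suppose that $P_\pi\le P_\mu$. As $y\to\infty$, we have $P_\pi(y)-y\to-\ex B_\tau$ and $P_\mu(y)-y\to0$. Hence $\ex B_\tau\ge0$. As $\{B_{t\wedge\tau}\}$ is bounded below, it is then a uniformly integrable martingale. So $\pi\cx\mu$, and Lemma \ref{lem:embed}(b) extends $\tau$ to an embedding of $\mu$. For the resulting martingale, $E\subset\cD$.
\end{proof}

\begin{prop}\label{prop:dominate}
For every $X\in\cM(\mu)$ with $\pr(\cD)>0$, there is a rule $(p,b,\eta)$ whose profile satisfies $G\le\cT_{p,b}G$ and $G(b)\ge\pr(\cD)$.
\end{prop}

\begin{proof}
Let $\rho:=\inf\{t:X_t\le w(\ol X_t)\}\wedge1$, and define
\[
\nu(\diff z):=\pr(X_1\in\diff z,\ \cD^c),\qquad k(\diff z):=\pr(X_\rho\in\diff z,\ \cD).
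\]
The law of $X_\rho$ is $\nu+k$, so $P_\nu+P_k\le P_\mu$. On $\cD$ we have $X_\rho=w(\ol X_\rho)$. Hence \eqref{eq:doob} gives, for $y\ge0$,
\begin{equation}\label{eq:old}
y=\ex\{y-X_\rho\,;\,\ol X_\rho\le y\}\le P_\nu(y)+\int_{(-\infty,w(y)]}(y-z)\,k(\diff z).
\end{equation}

The function $y-P_\nu(y)$ is nonpositive at $0$, and its slopes are at least $\pr(\cD)>0$. Let $b\ge0$ be its zero, and let $p:=1-\nu((-\infty,b))>0$. The equation $P_\nu(b)=b$ says that
\begin{equation}\label{eq:alpha}
\int_{(-\infty,b)}z\,\nu(\diff z)=-pb.
\end{equation}
Thus $p=1$ exactly when $b=0$. Otherwise $\alpha$ is the mean of $\nu$ conditioned on $(-\infty,b)$. Choose $\eta$ with
\[
\pr(\eta\le y)=\min\bigg\{1,\ \int_{[b,y]}\frac{\Lambda(b)}{p\,\Lambda(z)}\,\nu(\diff z)\bigg\},\qquad b\le y<\infty,
\]
and let $\beta\in[b,\infty]$ be its essential supremum. By Lemma \ref{lem:leh}, the rule $(p,b,\eta)$ produces the law
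\[
\pi=(1-p)\,\delta_\alpha+\tilde\nu+\tilde k,\qquad
\tilde\nu(\diff z):=\frac{p\,\Lambda(z)}{\Lambda(b)}\,\pr(\eta\in\diff z),
\]
where $\tilde k(\diff z):=\pr(B_\tau\in\diff z,\ E)$. We have $\tilde\nu\le\nu|_{[b,\infty)}$, with equality on $[b,\beta)$. The measure $\tilde k$ has no atoms and is carried by the interval from $w(b)$ to $w(\beta)$, where $w(\infty):=\infty$. Comparing masses, we get
\[
G(b)=\tilde k(\R)\ge1-\nu(\R)=\pr(\cD).
\]
By Lemma \ref{lem:rule}, it remains to show that $P_\pi\le P_\mu$.

For $b\le y<\beta$, identities \eqref{eq:os} and \eqref{eq:alpha} give
\begin{equation}\label{eq:new}
y=P_\nu(y)+\int_{(-\infty,w(y)]}(y-z)\,\tilde k(\diff z).
\end{equation}
With $x=w(y)$, the integral in \eqref{eq:old} equals $P_k(x)+h(x)P_k'(x+)$, and similarly for $\tilde k$. Therefore the Lipschitz function $\Delta:=P_{\tilde k}-P_k$ satisfies
\[
\Delta(x)+h(x)\Delta'(x+)\le0,\qquad w(b)\le x<w(\beta).
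\]
So $\Delta(x)\exp\big(\int_{w(b)}^x\diff z/h(z)\big)$ is nonincreasing on this interval. For $x\le w(b)$ we have $\Delta(x)=-P_k(x)\le0$. Hence $\Delta(x)\le0$ for all $x\le w(\beta)$. For these $x$, Jensen's inequality applied to the atom at $\alpha$ yields
\[
P_\pi(x)\le P_\nu(x)+P_{\tilde k}(x)\le P_\nu(x)+P_k(x)\le P_\mu(x).
\]
This finishes the proof if $\beta=\infty$.

If $\beta<\infty$, the stopped process is bounded, so $\pi$ is centered. For $x>w(\beta)$ we have $C_{\tilde k}(x)=0$, and Jensen's inequality gives
\[
C_\pi(x)=(1-p)(\alpha-x)^++C_{\tilde\nu}(x)\le C_\nu(x)\le C_\mu(x).
\]
Adding $x$ to both sides, we obtain $P_\pi(x)\le P_\mu(x)$.
\end{proof}

\subsection{An obstacle problem}

Let
\[
\Theta:=\{(p,b)\in(0,1]\times[0,\infty):\chi_{p,b}\le c_\mu\}.
\]
This set contains $(1,0)$. It contains no other point with $p=1$, because $\chi_{1,b}=b$ on $(-\infty,0]$. For $(p,b)\in\Theta$ we define, pointwise,
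\begin{equation}\label{eq:obstacle}
G_{p,b}:=\sup\{G\in\cG_{p,b}:G\le\cT_{p,b}G\}.
\end{equation}

\begin{lem}\label{lem:obstacle}
The function $G_{p,b}$ belongs to $\cG_{p,b}$ and satisfies $G_{p,b}\le\cT_{p,b}G_{p,b}$. It is the decreasing limit of the sequence in which $G^0(y)=p\Lambda(y\vee b)/\Lambda(b)$ and $G^{n+1}$ is the largest element of $\cG_{p,b}$ below $\cT_{p,b}G^n$.
\end{lem}

\begin{proof}
The class $\cG_{p,b}$ contains $0$, has largest element $G^0$, and is closed under pointwise suprema and limits. The map $\cT_{p,b}$ is monotone, and $\cT_{p,b}0\ge0$. So the sequence is well defined. By induction it decreases and dominates every $G$ that appears in \eqref{eq:obstacle}. By dominated convergence, its limit is itself one of these functions.
\end{proof}

Each step of this iteration consists of taking a moving average, followed by a convex minorant with bounded slope in the variable $\Lambda$.

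\begin{thm}\label{thm:upper}
For every $\mu$,
\[
U(\mu)=\max_{(p,b)\in\Theta}G_{p,b}(b).
\]
The supremum in \eqref{eq:problem} is attained by taking a maximizing pair $(p,b)$, running the rule with profile $G_{p,b}$, and continuing to an embedding of $\mu$.
\end{thm}

\begin{proof}
Lemmas \ref{lem:rule} and \ref{lem:obstacle} show that, for each $(p,b)\in\Theta$, this construction gives a martingale with $\pr(\cD)\ge G_{p,b}(b)$. Conversely, by Proposition \ref{prop:dominate} and Lemma \ref{lem:rule}, every $X\in\cM(\mu)$ has $\pr(\cD)\le G_{p,b}(b)$ for some $(p,b)\in\Theta$. Hence $U(\mu)=\sup_\Theta G_{p,b}(b)$.

It remains to show that this supremum is attained, and we may assume that $U(\mu)>0$. Let $(p_n,b_n)$ be a maximizing sequence. We have
\[
p_n\ge G_{p_n,b_n}(b_n),\qquad p_nb_n=\chi_{p_n,b_n}(0)\le c_\mu(0).
\]
So a subsequence converges to a point $(p,b)\in\Theta$. Write $G_{p_n,b_n}=g_n(\Lambda(\cdot\vee b_n))$, and extend $g_n$ to $[0,1]$ with slope $p_n/\Lambda(b_n)$. These convex functions are uniformly Lipschitz. Along a further subsequence, $G_{p_n,b_n}$ therefore converges uniformly to some $G\in\cG_{p,b}$. Passing to the limit gives $G\le\cT_{p,b}G$ and $G(b)=U(\mu)$.
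\end{proof}

\begin{rmk}
Let $w(y)=y-a$. The bounds $L$ and $U$ are nonincreasing in $a$, and
\[
\cD^\circ(a)\subset\cD(a)\subset\cD^\circ(a'),\qquad a'<a.
\]
Hence, for all but countably many $a$, the infimum and the supremum in \eqref{eq:problem} do not depend on which of the two events is used.
\end{rmk}

\section{Application}

\subsection{Digital options on the maximum drawdown}

Suppose that a forward price moves continuously and that calls of all strikes are traded for one maturity. Normalize the maturity and the initial price to $1$, and write the price as $1+X$. The calls determine $\mu$, and the calibrated martingale models are the elements of $\cM(\mu)$. A fall of $a$ units from the running maximum corresponds to $w(y)=y-a$. A fall to a fraction $\kappa\in(0,1)$ of the running maximum corresponds to
\begin{equation}\label{eq:relative}
w(y)=\kappa(1+y)-1,\qquad y\ge0,
\end{equation}
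extended to $y<0$ with slope one. Theorems \ref{thm:lower} and \ref{thm:upper} give the sharp bounds for the forward price of a digital option on either event, with no symmetry assumption on the model.

The lower bound is enforced by an explicit portfolio. By \eqref{eq:Z}, inequality \eqref{eq:pathwise} can be written as
\[
\ind_{\cD^\circ}\ge\min\{f(X_1),1\}-S(0)-S_0'X_\rho-\int(X_\rho-y)\ind_{\{\ol X_\rho>y\}}\,\gamma(\diff y).
\]
The right side consists of a European claim, a loan and positions in the forward. One starts with $-S_0'$ forwards, sells $\gamma(\diff y)$ of them when $X$ first passes $y$, and closes the position at time $\rho$. By \eqref{eq:cost}, the portfolio costs exactly $L(\mu)$. We do not construct an optimal superhedge for the upper bound.

\subsection{Drawdowns of recurrent diffusions}

Let $Y$ be a recurrent regular diffusion on $\R$ with a deterministic starting point. Its scale function $s$ is an increasing homeomorphism of $\R$, which we normalize by $s(Y_0)=0$. The process $s(Y)$ is a time-changed Brownian motion. A drawdown of $Y$ of size $a$ is a drawdown of $s(Y)$ with
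\[
w(y)=s\big(s^{-1}(y)-a\big).
\]
Fix a target law for $Y$ whose image $\mu$ under $s$ is integrable and centered. Consider the randomized stopping times $\tau$ for which $Y_\tau$ has the target law and $\{s(Y_{t\wedge\tau})\}$ is uniformly integrable. Among them, the least probability of a drawdown larger than $a$ by time $\tau$ is $L(\mu)$, and the greatest probability of a drawdown of at least $a$ is $U(\mu)$. Both values are attained by time changes of the embeddings in Sections 3 and 4.

\section{Examples}

\subsection{The Bachelier and Black--Scholes laws}

Let $\lambda$ be the law of $B$ at the first time that $B_t\le w(\ol B_t)$. By Lemma \ref{lem:leh}, $F_\lambda(x)=\Lambda(v(x))$ on $J$. We call a function unimodal if it is first nondecreasing and then nonincreasing.

\begin{prop}\label{prop:unimodal}
Suppose that $\mu$ is not admissible and that its restriction to $J$ has a unimodal density with respect to $\lambda$. Then the equations
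\begin{equation}\label{eq:two}
\mu((x,r))=\Lambda(v(x)),\qquad\int_{(x,r)}\big(z-v(x)\big)\,\mu(\diff z)=0
\end{equation}
have a solution with $w(0)<x<r$ and $F_\mu(r)>0$. For any such solution,
\[
L(\mu)=1-\mu((w(0),r)).
\]
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

If $w(y)=y-a$, then $\lambda$ has density $a^{-1}\mathrm e^{-1-x/a}$ on $J$. The unimodality assumption therefore holds whenever $\mu$ has a log-concave density. Let $\mu$ be the standard normal law, with density $\varphi$ and distribution function $N$. It is not carried by $J$, so it is not admissible. We obtain
\[
L(\mu)=N(-a)+N(-r),
\]
where $-a<x<r$ solve
\[
N(r)-N(x)=\mathrm e^{-1-x/a},\qquad\varphi(x)-\varphi(r)=(x+a)\,\mathrm e^{-1-x/a}.
\]

For the relative drawdown \eqref{eq:relative} we have $\Lambda(y)=(1+y)^{-1/(1-\kappa)}$, and $\lambda$ is a shifted Pareto law. Suppose that the terminal price $V=1+X_1$ is lognormal. Then $\log(\diff\mu/\diff\lambda)$ is a concave quadratic function of the log price, so the proposition applies. It gives
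\[
L(\mu)=1-\pr(\kappa<V<R),
\]
where $\kappa<s<R$ solve
\[
\pr(s<V<R)=\Big(\frac\kappa s\Big)^{1/(1-\kappa)},\qquad
\ex\{V\mid s<V<R\}=\frac s\kappa.
\]

\subsection{The uniform law}

\begin{cor}
Let $\mu$ be uniform on $[-1,1]$, and let $w(y)=y-a$. Then
\begin{align*}
L(\mu)&=1-a-\frac a2\log\frac1a,&&0<a<1,\\
U(\mu)&=1+\frac a2\log\Big(1-\frac2a\,\mathrm e^{-1/a}\Big),&&0<a\le\tfrac12.
\end{align*}
\end{cor}

\begin{proof}
For $a<1$ the law $\mu$ is not admissible, and \eqref{eq:two} is solved by $x=a\log(1/a)-a$ and $r=x+2a<1$. The first formula follows from Proposition \ref{prop:unimodal}.

For $a\le1/2$, define $y_*$ by $\mathrm e^{(y_*-1)/a}=1-(2/a)\mathrm e^{-1/a}$. Since $(2/a)\mathrm e^{-1/a}\le4\mathrm e^{-2}<1-\mathrm e^{-1}$, we have $1-a<y_*<1$. Consider the rule $(1,0,\eta)$ in which $\eta$ has density $\mathrm e^{y/a}/2$ on $[y_*,1]$. Let $G$ be its profile and $\pi$ its stopped law.

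The law $\pi$ is centered. It is the sum of $\mu|_{[y_*,1]}$ and a measure on $[-a,1-a]$ with a nonincreasing density. Hence $P_\mu-P_\pi$ is convex, then concave, then convex, and it vanishes outside $[-1,y_*]$. It is therefore nonnegative. By Lemma \ref{lem:rule},
\[
U(\mu)\ge G(0)=\frac{1+y_*}2.
\]
Moreover, \eqref{eq:potential} shows that $aG(y)=c_\mu(y)+\int_y^{y+a}G(z)\,\diff z$ for $y\ge y_*$.

Now let $(p,b)\in\Theta$ and $\tilde G=G_{p,b}$. Then $a\tilde G(y)\le c_\mu(y)+\int_y^{y+a}\tilde G(z)\,\diff z$. Both profiles vanish on $(1,\infty)$, because martingales in $\cM(\mu)$ never exceed $1$. Gronwall's inequality gives $\tilde G(y_*)\le G(y_*)$. By the bound on the slopes in $\cG_{p,b}$,
\[
\tilde G(b)-\tilde G(y_*)\le1-\frac{\Lambda(y_*\vee b)}{\Lambda(b)}\le1-\Lambda(y_*)=G(0)-G(y_*).
\]
Thus $\tilde G(b)\le G(0)$, and Theorem \ref{thm:upper} gives $U(\mu)=(1+y_*)/2$.
\end{proof}

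\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:leh}]
We follow \cite{Lehoczky}. Take a fine partition $b=y_0<\dots<y_n=m$. Consider the event that, for each $i$, the path stays above a level $z_i$ between $T_{y_i}$ and $T_{y_{i+1}}$. By the strong Markov property, its probability is
\[
\prod_{i=0}^{n-1}\bigg(1-\frac{y_{i+1}-y_i}{y_{i+1}-z_i}\bigg).
\]
For $z_i=w(y_{i+1})$ this event is contained in the event of the lemma, and for $z_i=w(y_i)$ it contains it. As the mesh tends to zero, both products converge to $\Lambda(m)/\Lambda(b)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
Fix $u_0\in(0,1)$ and $R>\max\{r_{u_0},w(0)\}$. Let $\epsilon>0$ be the minimum of $h$ on $[w(0),R]$. For $u_0\le u<1$, the right side of \eqref{eq:reflect} maps bounded measurable functions vanishing for $x\ge r_u$ to nonnegative nonincreasing functions of the same kind. The images of two such functions $K$ and $\tilde K$ differ at $x\le R$ by at most $\epsilon^{-1}\int_x^R|K-\tilde K|$. Picard iteration therefore gives existence and uniqueness. In the same way, for $u,u'\in[u_0,1]$,
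\[
|K_u(x)-K_{u'}(x)|\le\Big(1+\frac{R-w(0)}\epsilon\Big)|u-u'|+\frac1\epsilon\int_x^R|K_u(z)-K_{u'}(z)|\,\diff z.
\]
By Gronwall's inequality, $K_u$ and $\Gamma_u$ depend continuously on $u$ in the uniform norm. Hence $\Phi$ is continuous.

The function $\psi:=\Gamma_u/h-F_u$ is right-continuous and satisfies $\psi(x-)\le\psi(x)$. It follows that $K_u(x)=\sup_{y\ge x}\psi(y)$ is continuous. The inequality $\psi\le K_u$ is \eqref{eq:compl}. If $\psi(x)<K_u(x)$, then $\psi$ stays below some constant smaller than $K_u(x)$ in a neighborhood of $x$, so $K_u$ is constant near $x$. This proves the equality on the support of $-\diff K_u$.

Finally, suppose that $\Phi$ has no zero in $(0,1)$. Since $\Phi(1)=w(0)<0$, we then have $\Phi<0$ throughout. Let $l_u$ be a minimizer in the definition of $\Phi(u)$. Writing $F_u=F_\mu-\min\{F_\mu,u\}$, we find
\[
P_\mu(l_u)+\int_{l_u}^\infty K_u(z)\,\diff z<\int_J\min\{F_\mu(z),u\}\,\diff z.
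\]
The right side tends to zero as $u\downarrow0$. Since $w(0)\le l_u\le P_\mu(l_u)$, there is a sequence $u_n\downarrow0$ along which $l_{u_n}$ converges to some $l\in J$. Then $P_\mu(l)=0$. Since $K_{u_n}$ is nonincreasing, also $K_{u_n}(x)\to0$ for every $x>l$. By \eqref{eq:compl},
\[
\int_x^\infty F_{u_n}(z)\,\diff z\le h(x)\big(F_{u_n}(x)+K_{u_n}(x)\big).
\]
In the limit we obtain $C_\mu\le hF_\mu$ on $(l,\infty)$, and by right-continuity also at $l$. On $[w(0),l)$ we have $F_\mu=1$ and $C_\mu(x)=-x\le h(x)$. Thus $\mu$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unimodal}]
Let $\phi$ be the density of $\mu$ with respect to $\lambda$ on $J$, and put $\Gamma^*:=hF_\lambda$. The product rule gives
\[
\diff\big[(y-w(y))\Lambda(y)\big]=-\Lambda(y)\,\diff w(y).
\]
Substituting $y=v(x)$, we see that $(\Gamma^*)'=-F_\lambda$ on $J$.

We first solve \eqref{eq:reflect}. If $r_u\le w(0)$, then $K_u=0$. Suppose that $r_u>w(0)$, and consider the continuously differentiable function $Q:=C_{\mu_u}/\Gamma^*$ on $J$. It is positive before $r_u$ and vanishes at $r_u$. Moreover, $Q'\le0$ exactly where $C_{\mu_u}\le hF_u$.

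Let $x\in(w(0),r_u)$ be a critical point of $Q$. Put $\theta:=Q(x)$ and $W:=\theta\Gamma^*-C_{\mu_u}$. Then
\[
W(x)=W'(x)=0,\qquad W(r_u)>0,\qquad W'(r_u)<0,
\]
and $\diff W'=(\theta-\phi)\,\diff\lambda$ on $(w(0),r_u)$. So $W'$ is positive somewhere in $(x,r_u)$ and negative later. There are therefore points $x<z_1<z_2$ with $\phi(z_1)<\theta<\phi(z_2)$. By unimodality, $\phi<\theta$ on $[w(0),z_1]$. Hence $W$ is strictly convex there, and $x$ is a strict local maximum of $Q$.

Since every critical point is a strict local maximum, there is at most one. If there is none, then $Q$ decreases, and $K_u=0$. If $x$ is the critical point, then $Q$ decreases after $x$. Substitution shows that the solution of \eqref{eq:reflect} is
\begin{equation}\label{eq:explicit}
K_u=(\theta F_\lambda-F_u)\,\ind_{[w(0),x]},\qquad\Gamma_u=\theta\Gamma^*\ \text{ on }[w(0),x].
\end{equation}
Indeed, on $[w(0),x]$ this $K_u$ equals $-W'$, is nonincreasing, and coincides with $\Gamma_u/h-F_u$. After $x$, the function $\Gamma_u/h-F_u$ is nonpositive.

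Now let $u$ and $l$ be as in Theorem \ref{thm:lower}. Step 1 of its proof shows that $K_u(l)>0$, so $Q$ has a critical point $x>l$. Since $\mu$ has no atoms in $J$, the same step shows that $F_u(l)+K_u(l)=1$. By \eqref{eq:explicit},
\[
\theta F_\lambda(l)=1,\qquad -l=\Gamma_u(l)=h(l).
\]
Thus $l=w(0)$ and $\theta=1$. The identities $W(x)=W'(x)=0$ are then equivalent to \eqref{eq:two} with $r=r_u$, and $F_\mu(r_u)=u>0$.

Conversely, let $(x,r)$ be a solution as in the statement, and put $u:=F_\mu(r)$. Then $x$ is a critical point of $Q$ with $\theta=1$. By \eqref{eq:explicit}, the convex function $y+\Gamma_u(y)$ has value and slope zero at $w(0)$. So $\Phi(u)=0$, and Theorem \ref{thm:lower} gives
\[
L(\mu)=K_u(w(0))=1-\mu((w(0),r)).\qedhere
\]
\end{proof}

\end{document}
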